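# Polynomial mixing for billiards by a compactness argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernov and Zhang proved polynomial bounds on correlations for semi-dispersing billiards in rectangles, for Bunimovich flowers and for stadia. We give a direct proof of these bounds. It follows densities of bounded variation along unstable curves and obtains the rate from qualitative mixing by compactness. It needs no towers, stable manifolds, homogeneity strips or holonomy maps. A short counting argument also removes the complexity assumptions of the original proof.

## 1. Introduction

A billiard particle moves freely in a planar table and reflects elastically at its walls. Sinai [Si70] and Bunimovich [Bu79] showed that dispersing walls, and suitably placed circular arcs, make this motion mixing. The mixing is slow when the particle can move almost regularly for a long time, for instance by bouncing between parallel walls or by sliding along an arc.

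Markarian [M04] proved a polynomial rate for the straight stadium, and Chernov and Zhang [CZ05] extended it to three classes of tables. They skip the regular stretches by inducing and check an expansion estimate for the induced map. Chernov's theorem [C99], built on Young's construction [Y98], then supplies a horseshoe with exponential return times. Young's second theorem [Y99] converts the return times of the original map into a mixing rate.

Coupling [CZ09] and anisotropic Banach spaces [DZ14] have since given other approaches to the induced map; see the survey [DL26]. The sharper results for the original map in [CZ08, BMT, BK25] again pass through towers.

We prove the three theorems of [CZ05] without these tools, using three observations.

1. If densities on curves are measured by their variation, cutting out a piece has a bounded cost. The growth lemma then takes a few lines, and two nearby curves can be compared one step at a time.
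2. If correlations decayed too slowly, their normalizations would converge to a nonzero bounded function. Mixing forces this function to vanish.
3. For an invertible surface map, only boundedly many images of a curve can be cut near a given multiple point of the singularity set. This controls complexity for all the tables at once.

Several ingredients are borrowed. Growth lemmas and families of weighted curves come from Chernov and Dolgopyat (see [CM06]). The use of variation follows Lasota and Yorke [LY73] and Rychlik [Ry83]. The splitting into matched and unmatched pieces follows Demers and Liverani [DL08], and our $L^1$ comparison is in the spirit of Keller [Ke82]. The idea of considering logarithmically many returns is Markarian's.

The closest earlier work on complexity is that of De Simoi and Tóth [DT14] on dispersing tables with corners and finite horizon; see [BN22] for infinite horizon. Special cases of the calculation in Section 8 appear in [BG06, CZ05, CZ08], and large arcs are studied in [Z11].

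## 2. Statement of results

A table $Q\subset\mathbb R^2$ is a bounded connected domain whose boundary consists of finitely many $C^3$ *walls*, meeting only at their endpoints, the *junctions*. Dispersing walls have curvature bounded away from zero. The collision map $\mathcal F:\mathcal M\to\mathcal M$ preserves $d\mu=\cos\varphi\,dr\,d\varphi$, where $r$ is arc length and $\varphi$ is the angle of reflection. We scale $Q$ so that $\mu(\mathcal M)=1$ and put

$$\mathcal C_n(f,g)=\int (f\circ\mathcal F^n)\,g\,d\mu-\int f\,d\mu\int g\,d\mu .$$

Below, $n\ge2$ and $f,g$ are *piecewise Hölder*: each is Hölder on the continuity domains of some power of $\mathcal F$.

**Theorem 1.** *Let $Q$ be a rectangle from whose interior finitely many disjoint closed convex scatterers with piecewise smooth dispersing boundaries have been removed. Then $|\mathcal C_n(f,g)|\le \mathrm{const}\cdot(\ln n)^2/n$.*

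A *flower* is a table whose walls are dispersing or are focusing circular arcs shorter than a half circle. The closed disc of each arc must meet $\partial Q$ only in that arc, and adjacent dispersing walls must be transversal.

**Theorem 2.** *For every flower, $|\mathcal C_n(f,g)|\le \mathrm{const}\cdot(\ln n)^3/n^2$.*

A *stadium* is a convex table bounded by two circular arcs and two segments tangent to both. It is *straight* if the segments are parallel, and a *drive-belt* otherwise.

**Theorem 3.** *For every stadium, $|\mathcal C_n(f,g)|\le \mathrm{const}\cdot(\ln n)^2/n$.*

In [CZ05] a complexity bound is assumed for flowers and for scatterers with corners. We make no such assumption.

We quote one dynamical theorem, which is also an input in [CZ05]: *for these tables, $\mathcal F$ is mixing with respect to $\mu$* [Si70, Bu79, CM06, DM17]. Otherwise we use only elementary billiard geometry, recalled where it is needed.

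## 3. Conditions for polynomial mixing

Let $\mathcal F$ be an invertible mixing map of a probability space $(\mathcal M,\mu)$, and let $F=\mathcal F^R$ be the first return map to a set $M$. Suppose that a full measure subset $U\subset M$ is identified with a bounded open set in the $(s,\omega)$ plane, on which $\mu$ is area. Fix $a,b,c,B,B_1>0$ and $\Lambda>1$. The letter $C$ denotes various constants.

Curves are graphs $\omega=w(s)$ over intervals. We measure them by $ds$ and write $|W|$ for the measure of $W$. A Lipschitz graph is *wide* if its slopes lie in $[-b,B+b]$. A graph in $U$ is *unstable* if $0\le w'\le B$ and $\operatorname{Lip}w'\le B_1$.

**3.1 Hyperbolicity.** There are disjoint connected open sets in the plane, called *cells*, which may extend beyond $U$. On each cell $R$ is constant and $F$ extends to an area-preserving $C^2$ embedding, with $|d(s\circ F)|\ge\Lambda|ds|$ in all wide directions.

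**3.2 Unstable curves.** Almost every point of an unstable curve $W$ lies in a cell. The components of the intersections of $W$ with the cells, called its *pieces*, are mapped onto unstable curves. If a compact arc of $W$ lies in a cell, then so does every wide curve with the same endpoints.

**3.3 Return times.** For $K\ge1$ and every unstable curve $W$,

$$\mu(M\cap\{R>K\})\le CK^{-a-1},\qquad |W\cap\{R>K\}|\le CK^{-a},$$

and $W$ has at most $CK^c$ pieces with $R\le K$.

A *family* $\nu$ is a sum or integral of unstable curves $V$ carrying signed densities $\rho(s)$, extended by zero. Its *mass* $|\nu|$ is the total of $\int|\rho|\,ds$. We write $Z(\nu)$ for the total of $\frac12\operatorname{Var}\rho$, and $\nu(h)$ for the total of $\int_V h\rho\,ds$. The family $F\nu$ consists of the images of all pieces, with the transported densities. A curve alone stands for that curve with density 1, so $Z(W)=1$.

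**3.4 Growth.** We have $Z(FW)\le C$ for all unstable $W$. There are $m$ and $\delta_0>0$ such that $Z(F^mW)\le\frac12$ whenever $|W|\le\delta_0$.

**3.5 Observables.** Fix $p>0$. For a function $f$ on $\mathcal M$ and $\sigma\ge0$, put $\psi_\sigma=1_{\{R>\sigma\}}f\circ\mathcal F^\sigma$ on $U$ and $\psi_\sigma=0$ on the rest of the plane. Let $\mathcal L_t$ consist of those $f$ with $|f|\le1$ whose $\psi_\sigma$ have Lipschitz versions, vanishing off $U$, with $\sum_\sigma\operatorname{Lip}\psi_\sigma\le t^p$. We always use these versions.

A bounded function $f$ is *admissible* if its $L^1$ distance from $C_f\mathcal L_t$ is at most $C_ft^{-a}$ for all $t\ge1$. We assume that constants are admissible.

**Theorem 4.** *Under 3.1–3.5, all admissible $f,g$ satisfy $|\mathcal C_n(f,g)|\le \mathrm{const}\cdot(\ln n)^{a+1}n^{-a}$.*

We begin with two lemmas. Slicing a density along its level sets writes it as a signed combination of indicators of intervals, with total weight $Z$ and the same mass. Also $\sup|\rho|\le\frac12\operatorname{Var}\rho$. Hence, with $\|h\|=\sup_W|W(h)|$,

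$$|\nu(h)|\le Z(\nu)\|h\|,\qquad Z(F\nu)\le CZ(\nu),\tag{3.1}$$

and the mass of $\nu$ on $\{R>K\}$ is at most $CK^{-a}Z(\nu)$.

**Lemma 5.** *There is $\theta<1$ such that $Z(F^l\nu)\le C\theta^lZ(\nu)+C|\nu|$ for all $l\geq0$.*

*Proof.* Cutting $W$ into short curves gives $Z(F^mW)\le\frac12(1+|W|/\delta_0)$. By slicing, $Z(F^m\nu)\le\frac12Z(\nu)+|\nu|/(2\delta_0)$. Iterate this and use (3.1). ∎

Two curves over the same interval are *$\delta$-close* if their vertical distance is everywhere at most $\delta\le1$.

**Lemma 6.** *There is $\gamma\in(0,1)$ with the following property. Let $V,\tilde V$ be $\delta$-close unstable curves with a common density $\rho\ge0$. Then*

$$F(V,\rho)=\sum_i(V_i,\rho_i)+\eta,\qquad F(\tilde V,\rho)=\sum_i(\tilde V_i,\rho_i)+\tilde\eta .$$

*The $(V_i,\rho_i)$ are restrictions of distinct members of $F(V,\rho)$ to intervals. The curves $V_i,\tilde V_i$ come from the same cell and are $\delta/\Lambda$-close. Finally,*

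$$Z(\eta)+Z(\tilde\eta)\le CZ(\rho),\qquad |\eta|+|\tilde\eta|\le C\delta^\gamma Z(\rho).$$

*Proof.* Put $\varepsilon=\delta/b$ and $K=\delta^{-1/(2a+2c)}$. For each piece of $V$ with $R\le K$, remove $2\varepsilon$ from both ends of its interval and call the rest $I_i$. Let $T,\tilde T$ be the function $s\circ F$ along $V,\tilde V$. Let $V_\xi$, $0\le\xi\le1$, interpolate linearly between the two graphs.

A segment of horizontal extent $\varepsilon$ joining $V$ to $V_\xi$ is wide. So by 3.2, applied to broken lines, the part of $V_\xi$ within horizontal distance $\varepsilon$ of $I_i$ lies in the cell, as do the joining segments used next.

Fix $s\in I_i$. The function $s\circ F$ is monotone along the segments from $V(s)$ to $V_\xi(s\pm\varepsilon)$. Thus $V_\xi$ meets the level set $\{s\circ F=T(s)\}$ between these two points. In the same way, $\tilde T(s)$ lies between $T(s-\varepsilon)$ and $T(s+\varepsilon)$.

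Since $F$ preserves area and expands $ds$ by at least $\Lambda$, the height of $FV_\xi$ over $T(s)$ changes with $\xi$ at speed at most $\delta/\Lambda$. Let $V_i,\tilde V_i$ be the two images over $T(I_i)$, and put $\rho_i=T_*(\rho1_{I_i})$. Restriction to an interval does not increase variation, so (3.1) gives the bound on $Z$.

The difference $D=\tilde T_*(\rho1_{I_i})-\rho_i$ has variation at most $CZ(\rho)$. Its primitive is bounded by $2\varepsilon Z(\rho)$. Comparing $D$ with its averages on intervals of length $\sqrt\delta$ gives $\|D\|_{L^1}\le C\sqrt\delta\,Z(\rho)$. Adding the mass outside the $I_i$, we obtain

$$|\eta|+|\tilde\eta|\le C(K^c\sqrt\delta+K^{-a})Z(\rho).$$

Take $\gamma=a/(2a+2c)$. ∎

## 4. Correlation analysis

Write $f_n=f\circ\mathcal F^n$ and $S_l=\sum_{i<l}R\circ F^i$. Put

$$A(t)=\sup\Big\{\|f_t\|:\ f\in\mathcal L_t,\ \int f\,d\mu=0\Big\},\qquad \bar A(t)=\max_{t/2\le n\le t}A(n),\qquad e(t)=\frac{(\ln t)^{a+1}}{t^a}.$$

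The function $A$ is bounded. For large $t$, choose $L\asymp\ln t$ so that $\theta^L$ and $\Lambda^{-\gamma L}$ are at most $t^{-p-a}$, and put $K=t/(8L)$. Then $LK^{-a}\asymp tK^{-a-1}\asymp e(t)$.

**Lemma 7.** *Let $f\in\mathcal L_t$ have mean zero, and let $3t/4\le n\le t$. Write $\bar A=\bar A(t)$ and $e=e(t)$.*

*(a) Every family satisfies $|\nu(f_n)|\le C(\bar A+e)|\nu|+CK^{-a}Z(\nu)$. This holds also for $5t/8\le n\le t$.*

*(b) Every admissible $g$ satisfies $|\int gf_n\,d\mu|\le C\bar A\|g\|_{L^1}+C_ge$.*

*(c) Any $\delta$-close unstable curves satisfy $|W(f_n)-\tilde W(f_n)|\le C\delta^\gamma\bar A+Ce$.*

*Proof.* For $t/2\le n'\le t$ we have $2^{-p}f\in\mathcal L_{n'}$, so $\|f_{n'}\|\le 2^p\bar A$.

(a) Where the first $L$ return times are at most $K$, we have $f_n=f_{n-S_L}\circ F^L$ with $n-S_L\ge t/2$. By (3.1) and Lemma 5, this part contributes at most $C\bar A(\theta^LZ(\nu)+|\nu|)$. The rest has mass at most

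$$CK^{-a}\sum_{l<L}Z(F^l\nu)\le CK^{-a}\big(Z(\nu)+L|\nu|\big).$$

(b) It suffices to treat $g\in\mathcal L_t$. If $\psi_\sigma$ are the functions attached to $g$, then $\int gf_n\,d\mu=\sum_\sigma\int_U\psi_\sigma f_{n+\sigma}$. The horizontal sections of all the $\psi_\sigma$ form a family with mass $\|g\|_{L^1}$ and $Z\le Ct^p$.

The part whose first $L$ return times are at most $K$ is estimated as in (a), because there $t/2\le n+\sigma-S_L\le t$. The other points of $\mathcal M$ either lie in an excursion longer than $K$ or begin one within time $t$. By 3.3 and invariance, their measure is at most $CK^{-a}+CtK^{-a-1}\le Ce$.

(c) Apply Lemma 6 repeatedly to the matched pairs. After $k$ steps they are $\delta\Lambda^{-k}$-close. Their first members are restrictions of distinct members of $F^kW$, so their total $Z$ is at most $C$ by Lemma 5. Each pair is to be tested against some $f_{n'}$, and the next step replaces $n'$ by $n'-R$.

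For $k<L$, discard the cells with $R>K$. This costs $CK^{-a}$ and keeps $n'\ge5t/8$. By (a), the unmatched families created at this step contribute at most

$$C(\bar A+e)\delta^\gamma\Lambda^{-\gamma k}+CK^{-a}.$$

For $k\ge L$, stop on the cells with $R>n'$. The function $1_{\{R>n'\}}f_{n'}$ is $t^p$-Lipschitz, so the stopped parts differ by at most $Ct^p\Lambda^{-k}$. The unmatched families contribute at most their mass, which is $O(\Lambda^{-\gamma k})$.

Nothing remains after $n+1$ steps. Summing over $k$ proves (c). ∎

*Proof of Theorem 4.* We may assume $\int f\,d\mu=0$. Its approximations in $C_f\mathcal L_t$ can be given mean zero by subtracting small multiples of a fixed bump function. By (b), it is therefore enough to prove $A(t)=O(e(t))$.

Suppose this is false. Choose record times $t_j$ of the ratio $A/e$, along which it tends to infinity. Then $\bar A(t_j)\le CA(t_j)$ and $e(t_j)=o(A(t_j))$. Choose $f^j\in\mathcal L_{t_j}$ of mean zero and unstable curves $W_j$ such that the functions

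$$h_i^j=f^j_{t_j-i}/A(t_j),\qquad i\ge0,$$

satisfy $|W_j(h_0^j)|\ge\frac12$.

*Step 1: the limit.* By (b), $\limsup_j|\int gh_i^j\,d\mu|\le C\|g\|_{L^1}$ for every admissible $g$. After passing to a subsequence, there are functions $H_i$ with $\|H_i\|_\infty\le C$ such that $\int gh_i^j\,d\mu\to\int gH_i\,d\mu$ for all admissible $g$. In particular, $\int H_0\,d\mu=0$.

Moreover $H_i=H_{i+1}\circ\mathcal F$. Indeed, this identity holds for the $h_i^j$, and the functions $g$ for which both $g$ and $g\circ\mathcal F^{-1}$ are admissible are dense in $L^1$. For example, take linear combinations of functions for which a single $\psi_\sigma$ is nonzero and is a smooth bump supported in $U$ and in one cell.

Let $\Phi_\delta$ be a smooth probability density supported in the $\delta$-disc. Let $\nu$ be a weighted curve at distance greater than $\delta$ from the complement of $U$. Its translates by at most $\delta$ are unstable, and they are $C\delta$-close to it apart from ends of length $O(\delta)$. By slicing, (a) and (c), as $j\to\infty$,

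$$|(\nu-\nu*\Phi_\delta)(h_i^j)|\le(C\delta^\gamma+o(1))Z(\nu).\tag{4.1}$$

*Step 2: $H_0\ne0$.* By the Arzelà–Ascoli theorem, we may assume that the graphs $W_j$ converge. By (a), we can trim them to a common compact interval and retain $|W_j(h^j_0)|\ge\frac13$ for large $j$. By (c), we can replace them by a single $W_{j_0}$ at an arbitrarily small cost. By (4.1), we can replace this curve by the smooth function $g=W_{j_0}*\Phi_\delta$ with $\delta$ small. Thus $|\int gH_0\,d\mu|\ge\frac14$.

*Step 3: each $H_i$ is constant on $M$.* We give the proof for $H_0$; shifting indices gives the general case. Take $g,\chi\in C_c^\infty(U)$ with $\int g=0$ and $0\le\chi\le1$. For small $\delta$, put $\tilde H_i=\chi\cdot(H_i*\Phi_\delta)$ on $U$ and $\tilde H_i=0$ elsewhere, with $\Phi_\delta$ chosen even.

Regard $g$ as a family of horizontal segments. By Lemma 5, $Z(\chi\cdot F^lg)$ is bounded independently of $l$. Apply (4.1), with radii $\delta$ and $\delta'<\delta$, to each member of this family, taking for $i$ its value of $S_l$. Let $j\to\infty$, integrate over the members, and let $\delta'\to0$. Since $H_0=H_{S_l}\circ F^l$ on $M$, we obtain, uniformly in $l$,

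$$\Big|\int gH_0\,d\mu-\int g\cdot\tilde H_{S_l}\circ F^l\,d\mu\Big|\le C_g\int_U(1-\chi)+C_{g,\chi}\delta^\gamma.\tag{4.2}$$

Now average over $l<N$. Because the $\tilde H_i$ vanish off $M$,

$$\frac1N\sum_{l<N}\tilde H_{S_l}\circ F^l=\frac1N\sum_{i<S_N}\tilde H_i\circ\mathcal F^i .$$

By the ergodic theorem, replacing $S_N$ by $N/\mu(M)$ changes this by $o(1)$ in $L^1(M)$. The $\tilde H_i$ are uniformly bounded and uniformly Lipschitz, so they form a precompact set in $L^2$. Mixing and $\int g=0$ therefore give $\int g\cdot\tilde H_i\circ\mathcal F^i\,d\mu\to0$.

Hence the average of the second integral in (4.2) tends to zero. Letting $\delta\to0$ and then $\chi\uparrow1$ gives $\int gH_0\,d\mu=0$, as required.

*Step 4.* By Step 3, $H_0$ is constant on each set $\mathcal F^{-i}M$. These sets cover $\mathcal M$, and by mixing they overlap whenever their indices are far apart. So $H_0$ is constant. Its mean is zero, which contradicts Step 2. ∎

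## 5. A common scheme for billiards

### The induced map

We unfold all flat walls. The four corners of the rectangle then disappear, and we do not count them as junctions. A *flight* joins consecutive collisions with curved walls. It is a *chord* if it joins two points of one focusing arc directly. In a flower, any other flight is *short* if both its ends lie within a small fixed distance $\epsilon_0$ of one junction. The remaining flights are *transits*. Let $M$ be the set of collisions at which transits end.

A *lens* is either a dispersing collision or a maximal *series* of collisions joined by chords. A dispersing lens is located at the collision point. A series is located, on its incoming and outgoing lines, at the midpoints of the chords that its circle cuts from them. The *gap* of a flight is the distance between its two lenses. It equals the length of the flight minus the half-chords at its ends.

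The gaps of transits are bounded below by some $\tau_{\min}>0$. Indeed, their lengths are bounded below, and a flight contains the full chord at each focusing end. A gap could therefore tend to zero only if the flight approached a common chord of two circles, whose arcs share both endpoints. This does not happen in a stadium. In a flower, it would make two minor arcs bound the union of their discs, which is impossible.

Between consecutive transits there are boundedly many lenses, of which at most one is a series. This is clear except in flowers. There, a corner between transversal dispersing walls admits only boundedly many consecutive short flights [CM06]. At an end of a focusing arc, short flights exist only if the next wall is dispersing and continues the arc tangentially. Such a flight runs almost along the boundary, and the flight on the other side of its dispersing end is a transit.

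Mark finitely many points that cut the dispersing walls into parts of small diameter $\epsilon$. In flowers, also mark the boundary points at distance $\epsilon_0$ from junctions. Choose a base point on each dispersing part, and use the centre as the base point of each focusing arc.

Describe a collision by the direction $\omega$ of its incoming line, lifted to $\mathbb R$, and by the signed distance $s$ of this line from the base point. Then $\mu=ds\,d\omega$. We place these finitely many charts disjointly in the plane.

A *singular event* is a tangency or a passage through a junction or a mark. Consider the collisions with curved walls that have no singular event up to and including the next visit to $M$. The components of this set are the cells, and $F$ is the map to that next visit. Let $U$ consist of the points of $M$ reached by two steps of $F$ without singular events.

### Derivatives

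Let $J$ be the infinitesimal displacement of a ray normal to itself. Up to a common sign, a gap $\tau$ and a lens act by

$$J\mapsto J+\tau\,d\omega,\qquad d\omega\mapsto d\omega+J/v .$$

At a dispersing wall of curvature $\mathcal K$, we have $v=\cos\varphi/(2\mathcal K)$. A series of $n$ collisions on a circle of radius $r_0$ preserves $s$ and adds $2n\arccos(-s/r_0)$ to $\omega$. So $v=\ell/(2n)$, where $\ell=r_0\cos\varphi$ is the half-chord. Thus $v>0$ for both kinds of lens.

Follow a vector of slope $\kappa$ through one step of $F$. Let $\tau_0$, with $|\tau_0|\le\epsilon$, be the offset of the first lens from the foot of the perpendicular from the base point. Let $\omega_j$ and $\tau_j$ be the direction and the gap after lens $j$. Put $u_j=J_j/d\omega_j$ and $G_j=|ds/d\omega_j|$. Then

$$G_1=\frac{v_1}{1+(\tau_0+v_1)\kappa},\qquad u_1=(1+\tau_0\kappa)G_1,$$

$$G_{j+1}=\beta_jG_j,\qquad u_{j+1}=\beta_j(u_j+\tau_j),\qquad \beta_j=\frac{v_{j+1}}{v_{j+1}+u_j+\tau_j}.$$

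Write $\alpha,u,G,\tau$ for the values of $\omega_j,u_j,G_j,\tau_j$ at the last lens, with $\tau$ measured to the foot of the next perpendicular. In the image coordinate $s'$, the transported density and the new slope are

$$\rho=\Big|\frac{ds}{ds'}\Big|=\frac G{u+\tau},\qquad \kappa'=\frac1{u+\tau}.$$

Let $v_{\max}$ bound all the $v_j$ and all radii. Put $B=2/\tau_{\min}$ and $b=1/(4v_{\max})$, and take $\epsilon$ small. For wide $\kappa$ we have $0<u_j\le2v_j$, $G_j\le2u_j$ and $0<\kappa'\le B$. Also

$$1/\rho\ge(1-\epsilon(B+b))\big(1+\tau_{\min}/(4v_{\max})\big)=:\Lambda>1 .$$

This proves 3.1.

Along an unstable curve, $|d\omega_j|\le|d\alpha|$ and $|J_j|\le2v_j|d\alpha|$. At a dispersing lens, $|J|=\cos\varphi\,|dr|$, so $|dr|+|d\varphi|\le C|d\alpha|$. At a series, $|J|=\ell|d\varphi|$, so $|d\varphi|\le|d\alpha|/n$. Hence $|dv_j|+|d\tau_j|\le C|d\alpha|$, and $|dv_j|\le C|d\alpha|/n^2$ for a series.

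The recursion for $u_j$ is Lipschitz in its arguments, and $\partial\kappa'/\partial\kappa=\rho^2$. Therefore $|d\kappa'/ds'|\le\Lambda^{-3}B_1+C$, with $C$ independent of $B_1$. For large $B_1$, unstable curves are thus mapped onto unstable curves, and $|du_j|\le C|d\alpha|$.

Let $n$ be the length of the series in the step, with $n=1$ if there is none. We claim that

$$\rho\le Cv_j/\tau\quad\text{for every }j,\qquad |d\rho|\le\frac{C|d\alpha|}{n\tau}.\tag{5.1}$$

The first bound follows from $G\le G_j\le4v_j$. For the second, it suffices to prove $|dG|\le C|d\alpha|/n$. Differentiation gives

$$|dG_{j+1}|\le\beta_j|dG_j|+\frac{G_j}{u_j+\tau_j}\big(\beta_j|d(u_j+\tau_j)|+|dv_{j+1}|\big),$$

and the fraction is at most 2. A short flight adjacent to the series has gap at least $\ell=2nv$. So $\beta_j\le1/n$ on entering the series, and the fraction is at most $2/n$ on leaving it. If the series is the first lens, the bound for $dG_1$ is immediate. This proves (5.1).

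A piece contributes at most $\sup\rho+\int|d\rho|$ to $Z(FW)$. We also use that a narrow beam stays narrow for a bounded number of collisions. This holds because the width $\int|J|$ of a beam controls the square of its range of $r$ at a dispersing lens, and of its range of $\varphi$ at a series. In particular, for bounded return times and $|W|\to0$, the images of pieces become short and $\int|d\rho|\to0$.

### Singularities

For wide vectors, $J\neq0$ at every place where a singular event can occur. So an unstable curve sweeps monotonically past each junction, mark and tangent position.

The $j$-th collision of a series moves through an angle $O(j)$, and an unfolded flight with at most $K$ flat collisions can meet $O(K^2)$ walls. This gives the bound $CK^c$ in 3.3. More generally, any diverging beam is cut finitely often during a bounded number of collisions.

Take the first singular event on a trajectory. The nearby rays that pass through the same point, or touch the same wall, form an arc of singular points through the given one. At a tangency at the end of a wall, use the tangent rays on one side and the rays through the endpoint on the other. Since $J=0$ at the event, this arc has no wide tangent. The same description applies to the boundaries of the charts.

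To check the last assertion of 3.2, deform the unstable arc linearly into the wide curve, keeping the endpoints fixed. If the deformation left the cell, the first curve to do so would cross one of these singular arcs. Slightly earlier curves would cross it too, a contradiction. The first assertion of 3.2 follows from the tail bounds proved below.

### Observables

**Lemma 8.** *Given the first bound in 3.3, a piecewise Hölder function $f$ is admissible for all sufficiently large $p$.*

*Proof.* Let $\mathcal F^k$ be the power in the definition of $f$. Let $\Sigma\subset\mathcal M$ consist of the collisions with a singular event on an adjacent free path, now counting the corners of the rectangle. This is a finite union of curves of finite length.

Let $X\subset U$ consist of the points with two properties. Their next return time and their two preceding ones are at most $t$. Their iterates under $\mathcal F^i$, $|i|\le2t+|k|$, stay at distance at least $t^{-a-2}$ from $\Sigma$. By invariance, $\int_{M\setminus X}R\,d\mu=O(t^{-a})$.

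Near these orbit segments, the derivative of each relevant iterate is a product of boundedly many lens matrices, gap matrices and coordinate changes. All their entries are polynomially bounded in $t$. So for large $p$, the disc of radius $3t^{1-p}$ about a point of $X$ lies in $U$ and in one cell. On it, $f\circ\mathcal F^\sigma$ oscillates by $O(t^{-a})$ for each $\sigma<R$.

Average these functions over discs of radius $t^{1-p}$, and multiply by $\max\{0,1-t^{p-1}\operatorname{dist}(\cdot,X)\}$. This gives the required element of $C_f\mathcal L_t$. ∎

### Complexity

For each class of tables we shall check the following description.

**Condition (E).** The pieces of $W$ with large $R$ are *light* or *heavy*.

- The light pieces with $R>K$ contribute $O(K^{-1/2})$ in total to $Z(FW)$.
- Each heavy piece contributes $O(1/R)$, and there are boundedly many for each value of $R$.
- The heavy pieces form boundedly many groups, in each of which the values of $R$ have bounded ratio.
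- For each $K'$, a sufficiently short $W$ has at most $C$ heavy pieces with $R\le K'$, where $C$ does not depend on $K'$.

Together with (5.1), this gives $Z(FW)\le C$. Let $Z_K^l(W)$ be the contribution to $Z(F^lW)$ of the pieces whose $l$ return times are all at most $K$. Put

$$\zeta_l=\sup_K\ \limsup_{|W|\to0}Z_K^l(W).$$

**Lemma 9.** *Under (E), $\zeta_l$ decays exponentially.*

*Proof.* Fix $m$ and $K$. Consider the points that have a singular event within $mK$ collisions, sorted by their first event. They form a set $\mathcal S$ consisting of finitely many points and disjoint open arcs without wide tangents. Finiteness follows by reversing time, since the rays leaving an event form a diverging beam. Let $X$ be the finite set of these points and of the endpoints of the arcs.

Now fix $l$ and $K'\ge K$. Let $S$ be one of the arcs. Its regular backward itineraries of length $l$, with return times at most $K'$, divide it into finitely many subarcs. At most two of these meet a sufficiently small neighbourhood of a given point of $X$. The preimage of each subarc under $F^l$ has no wide tangent, so it meets $W$ at most once.

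Consequently there is a neighbourhood $N$ of $X$ such that at most $C_{m,K}$ of the curves counted in $Z^l_{K'}(W)$ meet $\mathcal S\cap N$. The neighbourhood depends on $l$ and $K'$, but the number $C_{m,K}$ does not. Each of these curves has $Z\le\Lambda^{-l}+o(1)$ as $|W|\to0$.

Outside $N$, the arcs are at positive distance from one another. So, for short $W$, every other curve meets $\mathcal S$ at most once. Its continuations for $m$ steps with return times at most $K$ multiply its $Z$ by at most $2\Lambda^{-m}+o(1)$. By (E), the continuations with some return time in $(K,K']$ contribute a factor of at most $mC^mK^{-1/2}$. Hence, after enlarging $C_{m,K}$,

$$\zeta_{l+m}\le\big(2\Lambda^{-m}+mC^mK^{-1/2}\big)\zeta_l+C_{m,K}\Lambda^{-l}.$$

Choose $m$, and then $K$, so that the bracket is less than $\frac12$. ∎

For each table it remains to check the two tail bounds in 3.3, Condition (E), and

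$$\limsup_{|W|\to0}Z(F^mW)\longrightarrow0\qquad(m\to\infty).\tag{5.2}$$

## 6. Proof of Theorem 1

Here a step consists of one lens and one flight. We recall the geometry of long flights [BSC90, CM06]. Up to translation, the unfolded plane has finitely many *corridors*, that is, maximal open strips free of scatterers. A long flight crosses one of them at a small angle $\alpha>0$, with $R=\mathrm{const}/\alpha+O(1)$ and $\tau\asymp R$.

The flight must clear the periodic copies of the scatterers. So each of its ends lies within $C\alpha$ of an edge of the corridor, on a wall touching that edge, and its line passes within $C\alpha$ of the point of contact. Singular events occur only near the two ends, so there are boundedly many pieces for each $R$.

For $R>K$, both the direction and the position of the line lie in finitely many intervals of length $O(1/K)$. Together with $|ds|\le C|d\alpha|$, this gives 3.3 with $a=1$. It also shows that the images of these pieces have length $O(1/K)$.

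If the departure wall is tangent to the edge, then $v\le C\sqrt\alpha$. By (5.1) the piece contributes $O(R^{-3/2})$, so it is light.

Otherwise the wall meets the edge transversally at a corner, and the piece contributes $O(1/R)$. We call it heavy. The signed distance $\xi$ of the outgoing line from that corner satisfies $-C\alpha\le\xi\le0$. Along $W$ we have $d\xi/d\alpha=u+O(\alpha)\ge1/C$. Two such rays with $\alpha_1<\alpha_2$ therefore satisfy $\alpha_2-\alpha_1\le C\alpha_1$, so their return times have bounded ratio. Finally, $\alpha$ varies arbitrarily little on a sufficiently short curve. This proves (E).

To prove (5.2), fix $m$ and let $|W|\to0$. All curves of $F^lW$, $l\le m$, become uniformly short. Suppose one of them contains a point with $\cos\varphi<\eta$, where $\eta$ is small. It has no heavy pieces, and by (5.1) its next step multiplies $Z$ by at most $C_K(\eta+o(1))+CK^{-1/2}$, for every $K$. The total contribution of such curves thus tends to zero with $\eta$. We may restrict attention to trajectories with $\cos\varphi\ge\eta$ at the start of each step.

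For these trajectories there is $K_0=K_0(m,\eta)$ such that at most one of the $m$ return times exceeds $K_0$. Otherwise, a subsequence would have two flights of diverging length, separated by flights of bounded length. Its limit arrives along the edge of a corridor, makes finitely many transversal reflections, and leaves along the edge of a corridor.

An approximating trajectory crosses this limit trajectory when it leaves the first corridor, and again when it enters the second. But nearby trajectories that have crossed are diverging, and they keep diverging under reflections at the same dispersing walls. They cannot cross again.

Take $K\ge K_0$. Either all $m$ return times are at most $K$, or one exceeds $K$ and all the others are at most $K_0$. In the second case the long flight multiplies $Z$ by at most $C$ and produces curves of length $O(1/K)$. Letting $K\to\infty$ and then $\eta\to0$, we get

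$$\limsup_{|W|\to0}Z(F^mW)\le\zeta_m+C\sum_{l<m}\zeta_l\,\zeta_{m-l-1}.$$

Lemma 9 gives (5.2), and Theorem 4 applies with $a=1$. ∎

## 7. Proof of Theorem 2

A step with large $R$ contains a series of $n=R+O(1)$ collisions. Since the arc is minor, the series *slides* along it. That is, $\cos\varphi=O(1/n)$, and the $j$-th collision lies within $O(1/n)$ of the point at fraction $j/n$ of the arc. In particular, there are boundedly many pieces for each $n$.

The first collisions of series longer than $K$ occupy ranges $O(1/K)$ in $r$ and $\varphi$, where the density of $\mu$ is $O(1/K)$. Their measure is $O(K^{-3})$. Their lines pass at distance $r_0-O(K^{-2})$ from the centre, and $|ds|\le2|J|$. Hence $|W\cap\{R>K\}|=O(K^{-2})$. This proves 3.3 with $a=2$.

The series has $v=O(n^{-2})$ and leaves within an angle $O(1/n)$ of the tangent at the end of the arc. If a short flight follows, it reaches the dispersing wall within $O(n^{-1/2})$ of the junction. In either case, $\alpha$ varies by $O(n^{-1/2})$ on a piece. By (5.1), the piece contributes $O(n^{-3/2})$.

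So all pieces with large $R$ are light, and

$$\limsup_{|W|\to0}Z(F^mW)\le\zeta_m+mC^mK^{-1/2}\qquad\text{for every }K.$$

Lemma 9 gives (5.2), and Theorem 4 applies with $a=2$. ∎

## 8. Proof of Theorem 3

Sliding series are light and satisfy the tail bounds, as in Section 7. We call the other long excursions *runs*, and declare their pieces heavy. We use the radius of the arc under consideration as the unit of length.

In a straight stadium, a run consists of bounces between the flat sides. Its ends are close to the diameters that join the junctions.

In a drive-belt, a flight has boundedly many flat collisions, so a run is a long series on the major arc. Let $\Omega$ be the angle of the opening of this arc. By Dirichlet's theorem, there is $q\le2\pi/\Omega+1$ such that every $q$-th collision advances by an angle smaller than $\Omega$. These collisions cannot jump over the opening. So the advance is $O(1/R)$, and the series follows a slowly rotating regular polygon, possibly a star.

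Let $q$ now be the number of its vertices. The case $q=1$ is sliding, and $q=2$ is a diameter. A long series with $q\ge2$ requires $\Omega<2\pi/q$; in the case of equality, one of two adjacent vertices enters the opening within a few rounds. The run begins when a vertex leaves the opening and ends when another enters it. Only $q=2$ is discussed in [CZ05], but the following calculation covers every $q$.

In both kinds of stadia, a run begins and ends near one of finitely many periodic orbits through a junction. Hence $\mu(M\cap\{R>K\})=O(K^{-2})$. Along an unstable curve, runs with $R>K$ confine $\alpha$ (for bounces) or $s$ (for polygons) to boundedly many intervals of length $O(1/K)$. This proves 3.3 with $a=1$.

Near one of these periodic orbits, observe the trajectory each time it passes a junction. Let $x$ be its signed distance from the junction, positive on the side where the run takes place. Let $y$ be the increment of $x$ since the previous passage. A run has $N=\mathrm{const}/|y|+O(1)$ rounds.

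When $x<0$, the normal differs by an angle $|x|$ from the one the run would have used, so the ray is turned by an extra $2|x|$. To first order,

$$y'=y+k\max(-x,0),\qquad x'=x+y',\tag{8.1}$$

where $k=4$ for bounces and $k=4q$ for a $q$-gon. The branches are smooth up to their boundaries, so the calculations below, including derivatives, have relative error $o(1)$ as $N\to\infty$.

Put $\lambda=k-1\geq3$. A run ends with $y<x<0$; write $\xi=x/y$. By (8.1) there are two cases.

- If $1/\lambda<\xi<1$, the next run starts after one turn, with increment $|y|(k\xi-1)$.
- If $0<\xi<1/\lambda$, it starts after two turns, with increment $|y|(\lambda-k(k-2)\xi)$.

In each case the new increment ranges over $(|y|/\lambda,\lambda|y|)$. So every long run is followed by another of comparable length, completed within two steps of $F$. By time reversal, it is also preceded by one.

The two preceding steps are regular on all of $U$. Thus a curve $W$ with a long heavy piece has come, in its entirety, from a single run. Along it, $y$ at the end of that run is constant up to a factor $1+o(1)$. Its heavy pieces therefore have return times of bounded ratio, with at most two pieces for each number of rounds. Each contributes $O(1/R)$ by (5.1). On a sufficiently short curve the new increment varies arbitrarily little. This proves (E).

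Now take a curve emerging from a run of $N$ rounds. The coordinate $x$ is a regular parameter on it, and $dy/dx=O(1/N)$. By (5.1), the densities arising in any fixed number of steps have variation $o(1)$ relative to their size, apart from their endpoint jumps. So $Z$ is comparable to the sum of their values with respect to $dx$.

Let the initial value be $\varrho$. With respect to the new increment, the two branches have densities $\varrho/k$ and $\varrho/(k(k-2))$. A run of $N'$ rounds divides these by $N'+O(1)$. Each branch gives at most one curve for each $N'$, and these numbers lie in an interval whose endpoints have ratio $\lambda^2+o(1)$. The new densities therefore sum to at most

$$\varrho\Big(\frac1k+\frac1{k(k-2)}\Big)\ln\lambda^2\,(1+o(1))=\varrho\,\frac{\ln\lambda}{\sinh(\ln\lambda)}\,(1+o(1)).$$

For long runs the factor multiplying $\varrho$ is at most some fixed $\vartheta<1$. In $m$ steps, at least $m/2-1$ runs are completed, and at most one further step is taken. Hence $Z(F^mW)\le C\vartheta^{m/2}$ if $W$ comes from a run that is sufficiently long, depending on $m$.

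Fix $m$ and take $K$ large. If some point of $W$ has a run with $R>K$ within $m$ steps, then applying (8.1) backwards shows that this last bound holds. Otherwise, every piece with a return time above $K$ is light at that step. Letting $K\to\infty$, we obtain

$$\limsup_{|W|\to0}Z(F^mW)\le\max\{\zeta_m,\ C\vartheta^{m/2}\}.$$

Lemma 9 gives (5.2), and Theorem 4 applies with $a=1$. ∎

## 9. Remarks and open questions

Theorem 4 uses area preservation and a tail bound along unstable curves. Both hold in all the applications of [CZ05], but the theorem does not address the general SRB setting also discussed there.

We recover the rates of [CZ05], not the rates without logarithms obtained in [CZ08, BK25]. The logarithms enter only through the choice $L\asymp\ln t$ in Lemma 7. It would be interesting to remove them within the present argument.

Lemma 9 relies on the fact that a point has only two sides on a singularity curve. It therefore says nothing about complexity in higher dimensions.
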